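# Determining the Cost of Asynchronous Rendezvous on the Line via Integer Partitions

Claude

*Autonomous unpublished manuscript*

## Abstract

In asynchronous rendezvous on the line, two agents with distinct labels start at distance $D$ and must meet while an adversary controls their speeds. The cost is the total distance they walk. The optimal cost has remained undetermined since the problem was introduced in 2005. The known bounds differ by a constant factor if the agents know $D$, and by a factor that grows with $D$ if they do not.

We close both gaps. For $L$ labels and known $D$, the optimal cost is $(3/\pi^2+o(1))\,D\ln^2 L$, and it doubles if agents may not halt. For unknown $D$, the optimal cost is $\Theta(D\ln^2 L)$. Moreover, if $D$ is unknown and the cost must be linear in $D$ and independent of the larger label, then the optimal cost is $D\cdot 2^{\Theta(\sqrt{\ell})}$, where $\ell$ is the length of the smaller label.

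## 1 Introduction

Rendezvous is a basic symmetry-breaking task in distributed computing [10]. Two agents run the same deterministic algorithm in an anonymous network and have to meet. They differ only in their labels, which are distinct positive integers. In the asynchronous model of De Marco et al. [5], each agent chooses its route, but an adversary decides how fast it moves along that route. Waiting therefore conveys nothing, and a label must be expressed in the shape of the route.

The simplest infinite network is the line. Let $D$ be the initial distance, and let $\ell_{\min}\le \ell_{\max}$ be the binary lengths of the labels. De Marco et al. achieved cost $O(D\ell_{\min}^2)$ for known $D$, and $O((D+\ell_{\max})^3)$ for unknown $D$. Stachowiak [11] improved these bounds to about $D\ell_{\min}^2$ and to

$$O\big(D\log^2 D+D\,\ell_{\max}\log D+D\ell_{\min}^2+\ell_{\max}\ell_{\min}\log\ell_{\min}\big), \tag{1}$$

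respectively. To our knowledge, these are the best upper bounds to date. They leave open what the leading constant is for known $D$, and whether the cost can be linear in $D$ when $D$ is unknown.

**Contributions.** We answer both questions.

- For known $D$ and labels in $\{1,\dots,L\}$, the optimal cost is $(3/\pi^2+o(1))D\ln^2L$. For labels of $\ell$ bits this is about $0.146\,D\ell^2$. An optimal route first expands and then contracts, and each half encodes half of the label. If agents may not halt, the constant is $6/\pi^2$.
- For unknown $D$, we achieve cost $O(D(\ell_{\min}^2+\ell_{\max}(\log\log\ell_{\min})^2))$. This is linear in $D$, and it is optimal up to a constant factor for labels of equal length.
- For unknown $D$, the dependence on $\ell_{\max}$ cannot be removed cheaply. A bound $D\cdot F(\ell_{\min})$ requires $F(\ell)=2^{\Omega(\sqrt\ell)}$, and $F(\ell)=2^{O(\sqrt\ell)}$ is attainable. This follows from a trade-off between rendezvous and searching the line.

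Section 2 fixes the model. Section 3 gives conditions under which the adversary can or cannot keep two routes apart. We treat known distance in Section 4, unknown distance in Section 5, and the trade-off in Section 6.

**Related work.** The closest work is a manuscript of Barba et al. [1], which gives a lower bound for this problem. As we recall it, their bound is about $0.073\,D\ell^2$ for known $D$ and uses the asymptotics of integer partitions; we have not rechecked these details. We claim as new neither the order of growth for known $D$ nor the idea of counting routes by partitions.

Encoding a label in growing zigzags goes back to De Marco et al. [5], and Stachowiak [11] studied the structure of shortest such routes. Dessmark et al. [6] used a pigeonhole argument on coarse descriptions of routes for synchronous rendezvous in rings. Our adversary resembles the greedy traversal of Bringmann and Künnemann [3] for the Fréchet distance between separated 1D curves. Asynchronous rendezvous in general graphs is studied in [4, 7], and synchronous rendezvous on lines with labelled nodes in [2].

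## 2 Preliminaries

In this section we describe the model and collect two counting facts. Inside asymptotic notation, $\log z$ means $\max(1,\log_2 z)$.

**Routes.** We identify the line with $\mathbb R$ and its nodes with $\mathbb Z$. A *route* is a finite or infinite walk $x(0)=0,x(1),x(2),\dots$ with steps $\pm1$, interpolated linearly. Its length $|x|$ is its number of steps. An agent *halts* at the end of a finite route. An *algorithm* assigns a route to every label; if $D$ is known, the route may also depend on $D$.

**Schedules.** The adversary chooses the labels and the start nodes. The agents have no common orientation, so the adversary may also replace either route by its negative. We place the start nodes at $0$ and $d\ge1$, and write $x$ and $y$ for the *oriented* routes of the left and the right agent.

A *schedule* is a continuous path $(s(\tau),t(\tau))_{\tau\ge0}$ of route parameters that starts at $(0,0)$. A coordinate tends to infinity if its route is infinite. Otherwise it eventually stays at the end of the route. The agents *meet* when $x(s)=d+y(t)$.

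**Definition 1.** The cost of a schedule is the total number of steps that the agents have started by their first meeting, or $\infty$ if they never meet. The *cost* of a pair of labels at a given distance is the supremum over all choices of the adversary.

Our upper bounds allow non-monotone schedules and only need $d\le D$. Our lower bounds use monotone schedules, a common orientation, and $d=D$. Hence both hold in the model of [5].

**Words.** A *word* $w$ is a sequence over $\{+,-\}$. Its *height* $h_w(k)$ is the number of pluses minus the number of minuses among its first $k$ letters. A *switch* is an index $i$ with $w_i\ne w_{i+1}$, and $\Sigma(w)$ denotes the sum of all switches. A word is determined by its length, its first letter and its set of switches.

We write $E(z)$ for the Elias code of a positive integer $z$ [8]. This code is prefix-free, and $E(z)$ has $2\lfloor\log_2z\rfloor+1$ bits.

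**Partitions.** Let $q(m)$ be the number of partitions of $m$ into distinct parts. This function is non-decreasing, and Hardy and Ramanujan [9] showed that

$$q(m)\sim \frac{e^{\pi\sqrt{m/3}}}{4\cdot3^{1/4}\,m^{3/4}}. \tag{2}$$

**Lemma 1.** *Let $n\ge 1$. At most $e^{\pi\sqrt{n/3}}$ sets of positive integers have sum at most $n$. At most $e^{\pi\sqrt{2n/3}}$ ordered pairs of such sets have total sum at most $n$.*

*Proof.* For every $\beta>0$, the number of $r$-tuples of sets with total sum at most $n$ is at most $e^{\beta n}\prod_{i\ge1}(1+e^{-\beta i})^r$. Moreover,

$$\sum_{i\ge1}\ln(1+e^{-\beta i})\le\int_0^\infty\ln(1+e^{-\beta z})\,dz=\frac{\pi^2}{12\beta}.$$

Choosing $\beta=\pi\sqrt{r/(12n)}$ gives the bound $e^{\pi\sqrt{rn/3}}$. ∎

**Lemma 2.** *Let $J_m=\lceil2\sqrt m\ln m\rceil$. For large $m$, at least $q(m)/2$ partitions of $m$ into distinct parts have no part above $J_m$.*

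*Proof.* Deleting a part $j>J_m$ leaves a partition of $m-j$. So at most $m\,q(m-J_m)$ partitions have such a part. Since $\sqrt m-\sqrt{m-J_m}\ge\ln m$, equation (2) gives $q(m-J_m)/q(m)=O(m^{-\pi/\sqrt3})=o(1/m)$. ∎

## 3 Meeting and Avoiding

We first show that a meeting is forced when the left agent explores an interval that is shifted far enough to the right. We then show that agents that explore the line in the same order can be kept apart.

### 3.1 From ranges to meetings.

The *range* of a part of a route is the interval of displacements it visits. An interval $I$ is *$d$-ahead* of an interval $I'$ if $\min I\ge\min I'+d$ and $\max I\ge\max I'+d$.

**Lemma 3.** *Let $s^*,t^*$ be integers.*

1. *If the range of $x$ on $[0,s^*]$ is $d$-ahead of the range of $y$ on $[0,t^*]$, then every schedule has cost at most $s^*+t^*$.*
2. *If both routes are finite, and the range of $x$ on $[s^*,|x|]$ is $d$-ahead of the range of $y$ on $[t^*,|y|]$, then the agents meet under every schedule.*

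*Proof.* For the first part, let $x$ attain its maximum over $[0,s^*]$ at $s_1$, and let $y$ attain its minimum over $[0,t^*]$ at $t_1$. Consider the first moment at which $s=s_1$ or $t=t_1$. Up to this moment we have $s\le s_1$ and $t\le t_1$.

If $s=s_1$, comparing the maxima of the ranges gives $x(s)\ge d+y(t)$. If $t=t_1$, comparing the minima gives the same inequality. Since $x(0)<d+y(0)$, the agents have met by continuity.

For the second part, define $s_1$ and $t_1$ in the same way on $[s^*,|x|]$ and $[t^*,|y|]$. Follow the schedule backwards from a moment at which both agents have halted, until $s=s_1$ or $t=t_1$. Then $s\ge s_1$ and $t\ge t_1$, so again $x(s)\ge d+y(t)$. ∎

### 3.2 From traces to schedules.

Fix $d=D$. The *cell sequence* of $x$ is $f_i=\lfloor x(i)/D\rfloor$, and we write $g_j$ for the cell sequence of $y$. Consecutive terms differ by at most one.

**Definition 2.** The *trace* of such a sequence is the word obtained by scanning it, writing $+$ at every new maximum and $-$ at every new minimum. The initial term produces no letter. The *back trace* of a finite sequence is the trace of its reversal. The *signature* of a finite route consists of the trace and the back trace of its cell sequence.

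A *staircase* is a sequence of index pairs $(i,j)$ in which each step increases one index by one. It is *safe* if $f_i\le g_j$ for all its pairs. This inequality implies $x(i)<D+y(j)$. As only one agent moves at a time, a safe staircase from $(0,0)$ is the start of a schedule without a meeting.

**Lemma 4.** *Suppose that $f_0=g_0$, and that both traces begin with a word $w$ that has $a$ pluses and $b$ minuses. Let $i$ be the first index with $f_i=f_0-b$, and let $j$ be the first index with $g_j=g_0+a$. There is a safe staircase from $(0,0)$ to $(i,j)$. It extends to a safe staircase at whose end both sequences have produced all of $w$.*

*Proof.* We use induction on $|w|$; the empty word is trivial. Suppose that the statement holds for $w$, and that the next common letter is $+$. Keep $f$ at index $i$, and advance $g$ until it first equals $g_0+a+1$. On the way $g$ produces no further minus, so it stays at or above $g_0-b=f_i$. If the next letter is $-$, we symmetrically keep $g$ at index $j$ and advance $f$.

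For the extension, suppose that $w$ ends in $+$. Then $g$ has produced $w$ at index $j$. Advance $f$ until it has produced $w$ too. It stays at or below $f_0+a=g_j$. The other case is symmetric. ∎

**Lemma 5.** *If two finite routes $x$ and $y$ have the same signature, then there is a safe staircase from $(0,0)$ to $(|x|,|y|)$.*

*Proof.* The trace determines the minimum and the maximum of the cell sequence. The back trace then determines its last term. So $f$ and $g$ agree in these three values.

By Lemma 4, a safe staircase leads from $(0,0)$ to the pair consisting of the first minimum of $f$ and the first maximum of $g$. By Lemma 4 for the reversed sequences, another one leads from the last minimum of $f$ and the last maximum of $g$ to $(|x|,|y|)$. To connect them, first advance $f$ while $g$ rests at its maximum. Then advance $g$ while $f$ rests at its minimum. ∎

Complicated traces require long routes. Define the *weight* of a word as $\omega(w)=\sum_{i=1}^{|w|-1}c_i$, where $c_i=i$ if $i$ is a switch and $c_i=1$ otherwise. Note that $\omega(w)\ge|w|-1$ and $\omega(w)\ge\Sigma(w)$.

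**Lemma 6.** *Between letters $i$ and $i+1$ of its trace, a route takes at least $c_iD$ steps. The same holds for the back trace.*

*Proof.* If the letters are equal, the route crosses one full cell. Otherwise, it moves from one extreme of the $i+1$ cells visited so far to a new cell beyond the other extreme. It then crosses $i$ full cells. ∎

## 4 Known Distance

In this section we determine the optimal cost for known $D$, including the leading constant.

**Theorem 7.** *Let $D\ge1$.*

1. *For every algorithm and every $L\ge 2$, some two labels in $\{1,\dots,L\}$ have cost at least $\frac{3}{\pi^2}D\ln^2L-O(D\log L\log\log L)$ at distance $D$.*
2. *There is an algorithm that is given an upper bound $D$ on the distance and has cost at most $\frac{3}{\pi^2}D\ln^2\lambda+O(D\log\lambda\log\log\lambda)$, where $\lambda$ is the smaller label.*

*If all routes must be infinite, both statements hold with $6/\pi^2$ in place of $3/\pi^2$. All implied constants are absolute.*

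We prove the lower bounds by counting traces, and the upper bounds by turning partitions into routes.

### 4.1 From traces to lower bounds.

**Lemma 8.** *For an integer $n\ge1$, the routes of length at most $nD$ have at most $4(n+2)^3e^{\pi\sqrt{2n/3}}$ different signatures.*

*Proof.* Let $x$ be such a route, with trace $u$ and back trace $v$. Both words have one letter fewer than the number of visited cells. By Lemma 6, $|u|=|v|\le n+1$.

Let $p$ be the earlier of the first visits to the lowest and the highest cell. Let $p'$ be the later of the last visits to these cells. Then $p\le p'$.

Suppose that $u$ has a switch, and let $i$ be the largest one. Letter $i$ is the last letter of its sign, so it is produced at time $p$. By Lemma 6, the other switches of $u$ sum to at most $p/D$. Symmetrically, the switches of $v$ other than the largest sum to at most $(|x|-p')/D$. Together these two sets have sum at most $n$, so Lemma 1 leaves $e^{\pi\sqrt{2n/3}}$ choices for them.

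It remains to specify the common length, the two first letters, and the two largest switches if they exist. There are at most $4(n+2)^3$ ways to do so. ∎

**Corollary 9.** *If $L>8(n+2)^3e^{\pi\sqrt{2n/3}}$, then some two of the labels $1,\dots,L$ have cost at least $2nD$.*

*Proof.* Truncate each route after $nD$ steps, leaving shorter routes unchanged. By Lemma 8, three truncated routes have the same signature. If two of them are entire routes, then by Lemma 5 these two agents can halt without meeting, and the cost is infinite. Otherwise two of the routes are longer than $nD$. By Lemma 5, both agents can take $nD$ steps without meeting. ∎

For infinite routes the back trace is of no use. The *$n$-stem* of an infinite route is the shortest prefix of its trace with weight at least $n$. If there is no such prefix, it is the entire trace.

**Lemma 10.** *Two infinite routes with the same $n$-stem have cost at least $2nD$. For $n\ge 1$, there are at most $9n\,e^{\pi\sqrt{n/3}}$ different $n$-stems.*

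*Proof.* If the stem has weight at least $n$, then Lemma 4 lets both agents produce it without meeting. By Lemma 6, each of them takes at least $nD$ steps. Otherwise the stem is the entire trace of both routes. Lemma 4 then brings $g$ to its global maximum, after which $f$ can safely advance arbitrarily far. So the cost is infinite.

A word of weight less than $n$ has length at most $n$ and switch sum less than $n$. By Lemma 1, there are at most $1+2ne^{\pi\sqrt{n/3}}$ such words. Every stem is such a word, followed by at most one letter. ∎

Take $n$ maximal subject to the condition of Corollary 9. Then $n=\frac{3}{2\pi^2}\ln^2L-O(\log L\log\log L)$. Likewise, the largest $n$ with $9ne^{\pi\sqrt{n/3}}<L$ is $\frac{3}{\pi^2}\ln^2L-O(\log L\log\log L)$. If $L$ is too small for such an $n$ to exist, the claimed bounds are trivial. This proves both lower bounds of Theorem 7.

### 4.2 From partitions to routes.

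**Zigzags.** For a finite word $w$, the *zigzag* $Z_w$ is the following route. For each letter in turn, it walks straight to the point at distance $D$ beyond the right end (for $+$) or the left end (for $-$) of its current range. After $k$ letters, its range has length $kD$ and midpoint $Dh_w(k)/2$. Letter $i+1$ takes $(i+1)D$ steps if $i$ is a switch, and every other letter takes $D$ steps. Hence

$$|Z_w|=D\,(|w|+\Sigma(w))\le D|w|^2. \tag{3}$$

Two words $w,w'$ *cross* if $h_w(k)-h_{w'}(k)$ is positive for some $k$ and negative for some $k$. Negating both words preserves this property.

**Lemma 11.** *Suppose that $w$ and $w'$ cross and that $d\le D$. If the oriented routes begin with $Z_w$ and $Z_{w'}$, then the cost is at most $|Z_w|+|Z_{w'}|$. If they end with the reversals of $Z_w$ and $Z_{w'}$, then the agents meet.*

*Proof.* Say that $w$ belongs to the left agent, and choose $k$ with $h_w(k)>h_{w'}(k)$. The heights have equal parity, so they differ by at least two. Hence after $k$ letters the range of $Z_w$ is $D$-ahead of that of $Z_{w'}$. Now apply Lemma 3. ∎

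**Codebooks.** For $m\ge2$, let $W_m$ be the set of words of length $J_m+1$ that start with $+$ and satisfy $\Sigma(w)=m$. The *area* of a word is $\sum_kh_w(k)$. Let $C_m$ be a largest subset of $W_m$ whose words all have the same area, with ties broken in a fixed way.

**Lemma 12.** *Any two distinct words of $C_m$ cross. For large $m$, we have $\ln|C_m|\ge\pi\sqrt{m/3}-O(\log m)$.*

*Proof.* The height differences of two distinct words in $C_m$ sum to zero and are not all zero, so they take both signs. The switch sets of the words in $W_m$ are exactly the partitions counted in Lemma 2. The area takes $O(J_m^2)$ values, so the bound follows from (2). ∎

The agents must also detect different values of $m$, and opposite orientations. Let $B(1)={+}{-}{-}{+}$ and $B(0)={-}{+}{+}{-}$. These blocks both end at height zero, they cross, and each is the negative of the other. The *header* $H_m$ is obtained from the bit string $1E(m)$ by replacing each bit with its block. It has length $O(\log m)$.

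**The algorithm.** An agent with label $\lambda$ takes the least $m=m(\lambda)\ge2$ with $|C_m|^2\ge\lambda$. Let $(u,v)$ be the $\lambda$-th pair of $C_m\times C_m$ in lexicographic order. The agent then does the following.

1. It follows $Z_{H_mu}$.
2. It walks straight to the endpoint of $Z_{H_mv}$.
3. It follows $Z_{H_mv}$ backwards, and halts at its start node.

The function $m(\lambda)$ is non-decreasing. By Lemma 12,

$$m(\lambda)\le\frac{3}{4\pi^2}\ln^2\lambda+O(\log\lambda\log\log\lambda). \tag{4}$$

**Lemma 13.** *Let $m$ be the value chosen by the agent with the smaller label. The cost is at most $D(4m+O(\sqrt m\log m))$.*

*Proof.* If the orientations are opposite, then the oriented routes begin with the zigzags of $B(0)$ and $B(1)$. By Lemma 11 the cost is $O(D)$. So assume that the orientations agree.

If the other agent chooses a larger value, then the two Elias codes first differ at a position within $E(m)$. The headers therefore have crossing prefixes of length $O(\log m)$. By Lemma 11 and (3), the cost is $O(D\log^2m)$.

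Otherwise the agents use distinct pairs $(u,v)$ and $(u',v')$ from the same codebook. So $H_mu$ crosses $H_mu'$, or $H_mv$ crosses $H_mv'$. By Lemma 11 the agents meet, and it suffices to bound the length of a route.

The word $u$ has at most $\sqrt{2m}$ switches, since they are distinct and sum to $m$. Hence

$$\Sigma(H_mu)\le|H_m|^2+m+|H_m|\sqrt{2m},$$

and the same holds for $v$. By (3), stages 1 and 3 each take $D(m+O(\sqrt m\log m))$ steps. Stage 2 takes $O(D(|H_m|+J_m))=O(D\sqrt m\log m)$ steps. Summing over both agents gives the bound. ∎

Lemma 13 and (4) prove the second statement of Theorem 7.

If agents may not halt, take instead the least $m\ge2$ with $|C_m|\ge\lambda$, and let $u$ be the $\lambda$-th word of $C_m$. The agent follows $Z_{H_mu}$ and then continues arbitrarily. Now $m\le\frac{3}{\pi^2}\ln^2\lambda+O(\log\lambda\log\log\lambda)$. The same proof, using only the first part of Lemma 11, bounds the cost by $D(2m+O(\sqrt m\log m))$. This completes the proof of Theorem 7.

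## 5 Unknown Distance

We now let the routes be independent of $D$. Our algorithm repeats the label at every scale, and all labels use the same sequence of scales.

**Theorem 14.** *For unknown $D$, there is an algorithm with cost*

$$O\big(D(\ell_{\min}^2+\ell_{\max}(\log\log\ell_{\min})^2)\big).$$

*Conversely, for every algorithm that guarantees a meeting at all distances, and for every $D$, some two labels in $\{1,\dots,L\}$ have cost at least $(6/\pi^2-o(1))D\ln^2L$.*

The upper bound is never worse than (1), up to a constant factor. Indeed, if $\ell_{\min}\le D^2$, then $(\log\log\ell_{\min})^2=O(\log D)$. Otherwise $D(\log\log\ell_{\min})^2=O(\ell_{\min})$.

**Definition 3.** A *test* is a triple $(r,a,\theta)$ of reals with $r\ge1$, $a>0$ and $0\le\theta\le a$. Its *slot* is the interval $[r,r+4a]$. An agent performs the test by walking straight to the following four displacements in order:

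$$\lfloor r+a+\theta\rfloor,\quad\lfloor-r-a+\theta\rfloor,\quad\lfloor r+3a-\theta\rfloor,\quad\lfloor-r-3a-\theta\rfloor.$$

The *signed value* of the test is $-\theta$ if the adversary negates the route, and $\theta$ otherwise.

Our routes consist of tests whose slots are increasing and have disjoint interiors. The tests are grouped into *phases* $j=0,1,2,\dots$, and the slots of phase $j$ lie in $[2^j,2^{j+1}]$. If every phase has at most $p$ tests, then an agent completes phase $j$ within $O(p2^j)$ steps in total.

**Lemma 15.** *Suppose that both agents perform a test with the same $r$ and $a$, and that the signed values differ by at least $3D$. Then they meet by the time that either of them completes this test.*

*Proof.* Before the test, the range of an agent's route lies in $[\lfloor-r\rfloor,\lfloor r\rfloor]$, by induction over its tests. So after two of the four moves, the ends of its range are the first two displacements. After all four moves they are the last two.

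Let $\vartheta$ be the agent's signed value. After two moves, the ends of its oriented range are within $1$ of $\pm(r+a)+\vartheta$. After four moves, they are within $1$ of $\pm(r+3a)-\vartheta$.

Note that $3D-2\ge D$. If the left agent has the larger signed value, its range is therefore $D$-ahead of the other's after two moves each. Otherwise this holds after four moves each. The proof of Lemma 3(1) shows that the agents meet before either passes the corresponding point of its route. ∎

**The algorithm.** Consider a label of length $\ell$, and let $\kappa=\lceil\log_2\ell\rceil$ be its *class*. Its *preamble* is the bit string $1E(\kappa+1)$. Its *payload* is the label itself, padded with leading zeros to $2^\kappa$ bits. Phase $j$ has one test per bit, first for the preamble and then for the payload.

- Bit $i$ of the preamble uses $r=2^j\left(\frac32-\frac1{2i}\right)$ and $a=\frac{2^j}{8i(i+1)}$.
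- Bit $i$ of the payload uses $a=2^{j-\kappa-3}$ and $r=3\cdot2^{j-1}+4a(i-1)$.

In both cases $\theta=a$ if the bit is $1$, and $\theta=0$ otherwise. The preamble slots are consecutive subintervals of $[2^j,3\cdot2^{j-1}]$, and the payload slots tile $[3\cdot2^{j-1},2^{j+1}]$.

*Proof of Theorem 14.* Each phase of either agent has $O(\ell_{\max})$ tests. So a meeting by the end of phase $j$ has cost $O(\ell_{\max}2^j)$. We apply Lemma 15 in three cases.

*Case 1: the orientations are opposite.* The first tests of phase $j$ have signed values $2^j/16$ and $-2^j/16$. The agents meet by the first phase with $2^j\ge24D$, at cost $O(D\ell_{\max})$.

*Case 2: the orientations agree and the classes differ.* The preambles first differ at a position $i=O(\log\log\ell_{\min})$. The parameters $r$ and $a$ of this test do not depend on the label. The agents meet by the first phase with $2^j\ge24\,i(i+1)D$, at cost $O(D\ell_{\max}(\log\log\ell_{\min})^2)$.

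*Case 3: the orientations and the classes agree.* The payloads differ, and $\ell_{\max}\le2^\kappa\le2\ell_{\min}$. The agents meet by the first phase with $2^j\ge24\cdot2^\kappa D$, at cost $O(D\ell_{\min}^2)$.

For the lower bound, two finite routes cannot meet at sufficiently large distance. So at most one label has a finite route, and Lemma 10 applies to the others. ∎

## 6 The Role of the Larger Label

The bound of Theorem 14 involves $\ell_{\max}$, whereas that of Theorem 7 does not. The reason is that the adversary can freeze one agent, so that the other has to search the line on its own.

**Definition 4.** A route has *search ratio* $\rho$ if, for every integer $k\ge1$, it visits both $k$ and $-k$ within its first $\rho k$ steps.

**Theorem 16.** *Let $\rho$ be a positive integer.*

1. *For unknown $D$, there is an algorithm whose routes have search ratio $O(\rho)$ and whose cost is at most $D\rho^2\,2^{O(1+\sqrt{\ell_{\min}/\rho})}$.*
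2. *Suppose that $L$ labels have routes with search ratio $\rho$, and that $11\rho<\ln L$. Then for every $D$, two of them have cost at least $D\rho^2\,2^{\sqrt{\ln L/(11\rho)}}$.*

### 6.1 From labels to ternary digits.

With few tests per phase, each test must carry many bits. We store these bits as digits of the value $\theta$. The digit at depth $t$ becomes useful once the scale exceeds the distance by a factor of about $\rho3^t$. We therefore let depth $t$ cycle through its own block of bits as the phases proceed.

Let $b_1b_2\dots$ be the code $E(\lambda)$ of the label, followed by zeros. Phase $j$ has tests $p=0,\dots,\rho$, with $a=2^j/(4(\rho+1))$ and $r=2^j+4ap$. Test $0$ has value $a$. Test $p\ge1$ has value

$$\theta=a\sum_{t\ge1}2\cdot3^{-t}\,b_{\varphi(j,p,t)},\qquad \varphi(j,p,t)=\rho\left(\frac{t(t-1)}2+(j\bmod t)\right)+p.$$

This value lies in $[0,a]$, as required.

*Proof of Theorem 16(1).* Phase $j$ visits $2^j$ and $-2^j$, and it ends within $O(\rho2^j)$ steps. So the search ratio is $O(\rho)$. If the orientations are opposite, then test $0$ forces a meeting once $2^j\ge6(\rho+1)D$. The cost is then $O(D\rho^2)$.

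Assume that the orientations agree. The two bit sequences differ at some index $i\le2\ell_{\min}$. Write

$$i=\rho\left(\frac{t(t-1)}2+e\right)+p,\qquad 0\le e<t,\quad 1\le p\le\rho.$$

Then $t<1+2\sqrt{\ell_{\min}/\rho}$.

In every phase $j\equiv e\pmod t$, the values of test $p$ differ in digit $t$. If they first differ in digit $t'\le t$, then their difference is at least

$$a\Big(2\cdot3^{-t'}-\sum_{k>t'}2\cdot3^{-k}\Big)=a\,3^{-t'}\ge a\,3^{-t}.$$

By Lemma 15, the agents meet by the first such phase with $2^j\ge12(\rho+1)3^tD$. One in every $t$ consecutive phases has the right residue, so this phase has $2^j=O(\rho6^tD)$. The cost is $O(D\rho^26^t)$. ∎

### 6.2 From search ratios to sparse traces.

**Lemma 17.** *For every integer $k\ge1$ and every $D$, the trace of a route with search ratio $\rho$ has at most $\rho$ switches in $[k,2k)$.*

*Proof.* Within $\rho kD$ steps, the route visits the cells $k$ and $-k$, and so produces at least $2k$ letters. By Lemma 6, its switches below $2k$ sum to at most $\rho k$. ∎

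**Lemma 18.** *Let $z\ge1$ be an integer and let $n=\rho^22^z$. The routes with search ratio $\rho$ have at most $e^{11\rho z^2}$ different $n$-stems.*

*Proof.* These routes have infinite traces. So each stem is a word of weight less than $n$, followed by one letter. We count the possible switch sets of such words in three parts. Let $K=\rho2^z$.

- For the switches below $\rho$, there are at most $2^\rho$ choices.
- For $0\le k<z$, Lemma 17 allows at most $\rho$ switches among the $\rho2^k$ integers in $[\rho2^k,\rho2^{k+1})$. This gives at most $(e2^k)^\rho\le e^{\rho(1+z)}$ choices for each $k$.
- The switches that are at least $K$ have sum less than $n=\rho K$. Put $\beta=z/K$. As in Lemma 1, the number of choices is at most
$$\exp\Big(\beta n+\sum_{i\ge K}e^{-\beta i}\Big)\le\exp\big(z\rho+1+e^{-z}K/z\big)\le e^{z\rho+1+\rho}.$$

The length, the first letter and the final letter contribute a factor of at most $6n\le e^{2+2\rho+z}$. The logarithm of the product is at most $\rho z^2+2\rho z+4\rho+z+3\le11\rho z^2$. ∎

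*Proof of Theorem 16(2).* Let $z$ be the largest integer with $11\rho z^2<\ln L$. Then $z\ge1$ and $z+1\ge\sqrt{\ln L/(11\rho)}$. By Lemma 18, two routes have the same $n$-stem for $n=\rho^22^z$. By Lemma 10, their cost is at least $2nD=D\rho^22^{z+1}$. ∎

**Corollary 19.** *For unknown $D$, cost $D\cdot2^{O(\sqrt{\ell_{\min}})}$ is attainable. Conversely, if an algorithm has cost at most $D\cdot F(\ell_{\min})$ for all distances and labels, with $F$ non-decreasing, then $F(\ell)=2^{\Omega(\sqrt\ell)}$.*

*Proof.* The upper bound is Theorem 16(1) with $\rho=1$.

For the lower bound, consider a label $\lambda\ge2$ with an infinite route. Place the agent with label $1$ at distance $k$ on either side, and keep it at its start node for arbitrarily long. The other agent must reach it within $kF(1)$ steps. So the route of $\lambda$ has search ratio $\rho=\lceil F(1)\rceil$.

At most one label has a finite route. Hence at least $2^\ell-3$ labels of length at most $\ell$ have search ratio $\rho$. As $\rho$ is a constant, Theorem 16(2) gives the claim. ∎

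## 7 Concluding Remarks

We determined the cost of asynchronous rendezvous on the line, up to lower-order terms for known distance and up to a constant factor for unknown distance. Knowing the distance saves at least a factor of two asymptotically, because it lets agents halt and so use the contracting half of a route. It also allows a cost that is linear in $D$ and polynomial in the length of the smaller label alone, which is otherwise impossible. All our upper bounds carry over to rings of unknown size, since an execution on a ring lifts to the line and a meeting there projects to a meeting on the ring.

Two finer questions remain for unknown distance. We have not determined the leading constant, for which we only have the lower bound $6/\pi^2$. We also do not know the best factor that can replace $(\log\log\ell_{\min})^2$ in Theorem 14.
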